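\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,booktabs}
\usepackage{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ALG}{\mathrm{ALG}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\G}{\mathcal{G}}

\title{Unknown I.I.D.\ Prophets: The Optimal Guarantee\\ up to $3n/4$ Samples, and a Transition Before $0.781n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A gambler receives $\beta n$ samples from an unknown distribution, observes $n$ further draws one at a time, and has to stop at one of them. For $\beta\geq 1/(e-1)\approx0.582$, no stopping rule can asymptotically guarantee more than a fraction $b(\beta)=\beta\ln(1+1/\beta)$ of the expected maximum. Correa, D\"utting, Fischer, Schewior, and Ziliotto (ITCS, 2021) determined the optimal guarantee for $\beta\leq1/(e-1)$, but for larger $\beta$ the known rules fall short of $b(\beta)$. We first show that the optimal guarantee equals $b(\beta)$ for all $\beta\in[1/(e-1),3/4]$. We then show that it is strictly smaller than $b(\beta)$ for all $\beta>1/(e^{\sqrt e/2}-1)\approx0.781$. The new rule uses ratios between observations, and this cannot be avoided: no rule based only on comparisons attains $b(\beta)$ for any $\beta>1/(e-1)$.
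\end{abstract}

\section{Introduction}

In the i.i.d.\ prophet problem, independent draws $X_1,\dots,X_n$ from a distribution $F$ are revealed in sequence, and a gambler may keep one of them at the moment it appears. The gambler's expected reward is compared to $\E[\max_iX_i]$, the reward of a prophet. If $F$ is known, the best possible ratio is approximately $0.745$~\cite{HK82,CFHOV17}.

Correa, D\"utting, Fischer, and Schewior~\cite{CDFS} asked what can be guaranteed if the gambler instead has $\beta n$ samples from $F$. They proved an upper bound of $(1+\beta)/e$ for $\beta\leq1/(e-1)$, and of
\[
 b(\beta)=\beta\ln\Bigl(1+\frac1\beta\Bigr)
\]
for $\beta\geq1/(e-1)$. Both bounds come from distributions on which a single rare observation carries all the value, so that the gambler faces a secretary problem. Together with Ziliotto, the same authors matched the first bound, and obtained lower bounds for larger $\beta$ such as $0.648$ for $\beta=1$~\cite{CDFSZ}. The best published lower bounds we know for $\beta>1/(e-1)$ are due to Correa, Cristi, Epstein, and Soto~\cite{CCES}. They found the optimal comparison-based rule for adversarial values in random order, which gives $0.671$ for $\beta=1$. These results leave open for which $\beta$ the secretary problem is the only obstacle.

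\subsection{Our Contribution}

We show that there is a threshold $\beta^*$ such that $b(\beta)$ is attainable for $1/(e-1)\leq\beta<\beta^*$ and unattainable for $\beta>\beta^*$, and that
\[
 0.75\leq\beta^*<0.781 .
\]

\paragraph{A Tight Bound.}
Theorem~\ref{thm:lower} shows that the optimal guarantee is $b(\beta)$ for $1/(e-1)\leq\beta\leq3/4$. With $3n/4$ samples, for example, it is $\frac34\ln\frac73\approx0.6355$.

To see the difficulty, note that a huge and very unlikely value can be added to any distribution. A rule with guarantee $b(\beta)$ must therefore observe, on \emph{every} distribution, at least $b(\beta)n$ values on average. The rule that stops at the first value above all samples meets this requirement with nothing to spare, but it too often ends up empty-handed. Every additional acceptance has to be paid for by a rejection elsewhere.

Our rule makes this trade as follows. If $x$ is the largest sample, it accepts a competitor $y$ when the fraction of the sequence still to come is at most $y/\sqrt{x^2+y^2}$. This quantity and the one with $x$ and $y$ exchanged have squares that sum to one. As a result, on two large observations the trade costs no time on average, while it gains a multiple of $\sqrt{x^2+y^2}-\max\{x,y\}$. The gain is too small for some pairs $x,y$. However, the two largest observations are conditionally i.i.d., and a Hardy-type inequality shows that it suffices in expectation. A further acceptance rule and a remainder term in the inequality take care of the smaller observations.

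\paragraph{An Impossibility.}
Theorem~\ref{thm:upper} shows that $b(\beta)$ is unattainable when $\ln(1+1/\beta)<\sqrt e/2$. The proof shows that any rule attaining $b(\beta)$ has to make a trade of the above kind, and bounds what such a trade can gain. It also shows that comparison-based rules miss $b(\beta)$ for every $\beta>1/(e-1)$. Theorem~\ref{thm:lower} thus strictly improves on the guarantees of \cite{CDFSZ,CCES} throughout $(1/(e-1),3/4]$.

We have not determined $\beta^*$ exactly. The optimal guarantee for $\beta>3/4$, and in particular for $\beta=1$, also remains open.

\subsection{Further Related Work}

Earlier lower bounds for linearly many samples were given by Kaplan, Naori, and Raz~\cite{KNR} and by Correa, Cristi, Epstein, and Soto~\cite{CCES20}. Rubinstein, Wang, and Weinberg~\cite{RWW} showed that the optimal guarantee tends to $0.745$ as $\beta\to\infty$.

Several of our tools are borrowed. Independent sampling and continuous arrival times are used as in~\cite{CCES}. Lemma~\ref{lem:fewer} rests on the fresh-samples idea of~\cite{CDFS,CDFSZ}. Lemma~\ref{lem:rigid} is a stability version of the Ramsey argument of~\cite{CDFS}, combined with the linear constraints for the secretary problem due to Buchbinder, Jain, and Singh~\cite{BJS}. The analysis of homogeneous kernels by the Mellin transform is classical.

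\section{Preliminaries}

Let $[i]=\{1,\dots,i\}$. All distributions are non-negative and have finite mean. We write $M_i$ for the expected maximum of $i$ independent draws from $F$, and recall that $M_i/i$ is non-increasing. Ties are broken by independent uniform labels.

\paragraph{Stopping Rules.}
A $(k,n)$-rule sees $k$ \emph{samples} followed by $n$ \emph{values}, all drawn independently from $F$, and may stop at one of the values. We number these \emph{observations} $1,\dots,k+n$. The rule may randomize but may not depend on $F$, and it receives $0$ if it never stops. It has guarantee $\alpha$ if its expected reward is at least $\alpha M_n$ for all $F$. Let $\alpha(k,n)$ be the supremum of the guarantees of $(k,n)$-rules. A rule is \emph{comparison-based} if it uses only the relative order of the observations after tie-breaking.

\paragraph{Tightness.}
The upper bound of~\cite{CDFS} states that $\limsup_n\alpha(\lfloor\beta n\rfloor,n)\leq b(\beta)$ for $\beta\geq1/(e-1)$. We call such a $\beta$ \emph{tight} if $\alpha(\lfloor\beta n\rfloor,n)\to b(\beta)$.

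\section{The Optimal Guarantee for Up to $3n/4$ Samples}

\begin{theorem}\label{thm:lower}
Let $1/(e-1)\leq\beta\leq3/4$. Then $\lim_{n\to\infty}\alpha(\lfloor\beta n\rfloor,n)=\beta\ln(1+1/\beta)$.
\end{theorem}

The main case is $\beta=3/4$, and in this section we fix
\[
 p=\tfrac37,\qquad q=\tfrac47,\qquad L=\ln\tfrac73=0.847297\ldots,
\]
so that $b(3/4)=pL/q$. Section~\ref{sec:rule} defines a rule in continuous time and bounds its reward on a fixed set of observations. Section~\ref{sec:four} reduces this bound to the four largest observations, and Section~\ref{sec:hardy} proves the inequality that exploits independence. Section~\ref{sec:proof} combines the two and passes to discrete time and to smaller $\beta$.

\subsection{The Rule and a Structural Lemma}\label{sec:rule}

Consider $N\geq3$ draws from $F$, sorted as $v_1\geq\dots\geq v_N$, and let $v_i=0$ for $i>N$. We identify an observation with its index and say that $i$ \emph{beats} $j$ if $i<j$. Each observation arrives at an independent uniform time in $[0,1]$. Those that arrive by time $p$ are samples, the others are values, and the best sample is the \emph{leader}. The added zeros matter only if none of the $N$ draws is a sample, and the gambler can simulate them.

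Write the arrival time of $i$ as $1-qu_i$. Then $u_i$ has density $q$, and $i$ is a value if $u_i<1$. For $i<\ell$ let $\rho_{i\ell}=v_\ell/v_i$, with $\rho_{i\ell}=0$ if $v_\ell=0$. For $\rho\in[0,1]$ define
\[
 a(\rho)=\frac{\rho}{\sqrt{1+\rho^2}},\qquad
 \bar a(\rho)=\frac1{\sqrt{1+\rho^2}},\qquad
 \phi(\rho)=a(\rho)\bar a(\rho)=\frac\rho{1+\rho^2}.
\]
The functions $a$ and $\phi$ are increasing, $a\leq1/\sqrt2\leq\bar a$, and $\phi\leq1/2$. Given the leader $j$, the rule is as follows.
\begin{enumerate}
\item[(i)] The first value $i$ that beats $j$ is accepted if $u_i\leq\bar a(\rho_{ij})$. If it is rejected, the rule accepts the next value that beats $j$, and nothing else.
\item[(ii)] As long as no value has beaten $j$, a value $\ell$ is accepted if it is the second-best observation so far and $u_\ell\leq a(\rho_{j\ell})$.
\item[(iii)] As long as no value has beaten $j$, a value $\ell$ is accepted if it is the third-best observation so far, the second-best observation $j'$ arrived by time $4/7$, and $u_\ell\leq(\phi(\rho_{j\ell})+\phi(\rho_{j'\ell}))/4$.
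\end{enumerate}
The rule has to remember only the three best observations. Let $\ALG$ be its reward and $\OPT$ the largest value. For $r\geq2$, define functions on $[0,1]$ by
\[
 h_r=1-\bar a^r,\qquad c_r=a^r+r(r-2)2^{-r}\phi^{r-1},\qquad m_r=h_r-c_r .
\]
With the abbreviations $\rho_j=\rho_{j,r+1}$ and $w_j=v_j-v_{r+1}$, let
\[
 T_r=\frac{q^{r-1}}{r(r-1)}\sum_{\substack{i,j\in[r]\\ i\neq j}}\bigl(m_r(\rho_j)\,w_i-h_r(\rho_j)\,w_j\bigr).
\]
Note that $T_r=0$ if $v_{r+1}=0$.

\begin{lemma}\label{lem:structure}
For fixed $v_1\geq v_2\geq\cdots$, in expectation over the arrival times,
\[
 \E[\ALG]\geq\sum_{r\geq1}\frac{pq^r}r\sum_{i\in[r]}v_i
 +pq\Biggl(\sqrt{v_1^2+v_2^2}-v_1+qv_3\frac{\phi(\rho_{13})+\phi(\rho_{23})}4+\sum_{r\geq2}T_r\Biggr).
\]
\end{lemma}

\begin{proof}
Let $B_0$ be the reward for accepting the first value that beats the leader, $B_1$ the reward under~(i) alone, and $B_2$ the reward under (i) and~(ii). We compare these in turn.

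The leader is $r+1$ with probability $pq^r$, and in that case $u_1,\dots,u_r$ are independent and uniform on $[0,1]$. So $\E[B_0]$ is the first sum in the statement. Given this leader, $j\in[r]$ is the first to beat it and is rejected with probability $\int_{\bar a(\rho_j)}^1u^{r-1}\dd u=(1-\bar a(\rho_j)^r)/r$. It is then replaced by a uniform element of $[r]\setminus\{j\}$, or by nothing if $r=1$. Hence
\begin{equation}\label{eq:one}
 \E[B_1-B_0]=-pqv_1\bigl(1-\bar a(\rho_{12})\bigr)+\sum_{r\geq2}\frac{pq^r}{r(r-1)}\sum_{i\neq j}h_r(\rho_j)(w_i-w_j).
\end{equation}

Next let $j$ be the leader. Call $\ell>j$ a \emph{candidate} if it satisfies~(ii), that is, if $u_\ell\leq a(\rho_{j\ell})$ and $\ell$ arrives before all of $[\ell-1]\setminus\{j\}$. If there is no candidate then $B_2=B_1$, and otherwise $B_2$ is the reward from the first candidate. For a candidate $\ell\geq3$, let $i(\ell)$ be the first element of $[\ell-1]\setminus\{j\}$ to arrive. If $i(\ell)>j$, it is the next candidate, because $a$ is increasing. If $i(\ell)<j$, there are no more candidates and $B_1=v_{i(\ell)}$, because $u_{i(\ell)}\leq1/\sqrt2$. If $2$ is a candidate, it is the last one and $B_1=0$. Telescoping along the candidates gives
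\[
 B_2-B_1=v_2\mathbf 1\{2\text{ is a candidate}\}-\sum_{\text{candidates }\ell\geq3}(v_{i(\ell)}-v_\ell).
\]
For $\ell=r+1\geq3$, the probability that $j$ is the leader, $\ell$ is a candidate, and $i(\ell)=i$ is $\frac p{r-1}\int_0^{a(\rho_j)}q(qu)^{r-1}\dd u$. Thus
\begin{equation}\label{eq:two}
 \E[B_2-B_1]=pqv_2a(\rho_{12})-\sum_{r\geq2}\frac{pq^r}{r(r-1)}\sum_{i\neq j}a(\rho_j)^rw_i.
\end{equation}

Finally, call a triple $j<j'<\ell$ \emph{active} if it satisfies~(iii). This means that $j$ is a sample, $j'$ arrives by time $4/7=q$, $u_\ell$ obeys the bound in~(iii), and the rest of $[\ell-1]$ arrives after $\ell$. For $\ell=r+1$ this has probability
\begin{equation}\label{eq:active}
 \frac{pq^r}{r-1}\Bigl(\frac{\phi(\rho_j)+\phi(\rho_{j'})}4\Bigr)^{r-1}
 \leq\frac{pq^r}{r-1}\,2^{-r}\bigl(\phi(\rho_j)^{r-1}+\phi(\rho_{j'})^{r-1}\bigr).
\end{equation}
All active triples share $j$ and $j'$, which are the two best observations at time $4/7$. Since~(ii) can apply only from time $1-q/\sqrt2>4/7$ on, the rule stops at the first active triple if there is one, whereas $B_2$ is then $0$ or $v_i$ for some $i\in[j'-1]\setminus\{j\}$.

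Let $Z=B_2+v_3\mathbf1\{(1,2,3)\text{ is active}\}$. Then $\ALG=Z$ unless the first active triple has $\ell\geq4$. In that case $\ALG=v_\ell$, and $Z$ is $0$ or $v_i$ for some $i\in[\ell-1]\setminus\{j,j'\}$. So
\[
 Z-\ALG\leq\sum_{\text{active }(j,j',\ell)}\ \sum_{i\in[\ell-1]\setminus\{j,j'\}}(v_i-v_\ell).
\]
For given $i\in[r]$, each $j\neq i$ lies in $r-2$ pairs of $[r]\setminus\{i\}$. By~\eqref{eq:active},
\begin{equation}\label{eq:three}
 \E[\ALG-B_2]\geq pq^2v_3\frac{\phi(\rho_{13})+\phi(\rho_{23})}4-\sum_{r\geq3}\frac{pq^r(r-2)}{r-1}\sum_{i\neq j}2^{-r}\phi(\rho_j)^{r-1}w_i .
\end{equation}
We add \eqref{eq:one}, \eqref{eq:two}, and \eqref{eq:three}, and use that $v_1\bar a(\rho_{12})+v_2a(\rho_{12})=\sqrt{v_1^2+v_2^2}$.
\end{proof}

\subsection{Reduction to the Four Largest Observations}\label{sec:four}

To bound the terms $T_r$ we need the following properties of $m_r$.

\begin{lemma}\label{lem:m}
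For $r\geq3$, the function $m_r$ is non-negative and non-decreasing. Moreover, $0.7965\,\phi^2\leq m_3\leq0.2$.
\end{lemma}

\begin{proof}
Let $s_r=1-a^r-\bar a^r$. Writing $a$ and $\bar a$ as the sine and cosine of an angle, we get
\[
 \frac{\mathrm ds_r}{\mathrm d\phi}=r\phi\,\frac{\bar a^{r-2}-a^{r-2}}{\bar a^2-a^2}\geq r\phi\,\frac{\bar a^{r-3}}{\bar a+a}\geq r\phi\,2^{1-r/2}.
\]
The derivative of $r(r-2)2^{-r}\phi^{r-1}$ in $\phi$ is at most $r\phi\,(r-1)(r-2)2^{3-2r}$, and $(r-1)(r-2)\leq2^{3r/2-2}$. As $m_r(0)=0$, the first claim follows. For $r=3$ the displayed derivative equals $3\phi/\sqrt{1+2\phi}$, so $s_3$ is concave in $\phi^2$ and $s_3\geq4s_3(1)\phi^2$. Hence $m_3\geq(4-2\sqrt2-\frac38)\phi^2$, with equality at $\rho=1$, where $m_3<0.2$.
\end{proof}

For fixed $v_1,v_2,\dots$ let $\Delta=(\E[\ALG]-b(3/4)\,\E[\OPT])/(pq)$, and define
\[
 K(x,y)=L\min\{x,y\}-\Bigl(x+y-\sqrt{x^2+y^2}\Bigr),\qquad f(\rho)=q\,\phi(\rho)\bigl(\rho-\tfrac12\bigr).
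\]

\begin{lemma}\label{lem:four}
If $v_3=0$, then $\Delta\geq K(v_1,v_2)$. Otherwise let $x_i=v_i/v_3$, $t=v_4/v_3$, and $\delta=q^2m_3(t)/3$. Then
\[
 \frac\Delta{v_3}\geq K(x_1,x_2)+\frac12\sum_{i=1}^2\bigl(f(1/x_i)+\delta(x_i-1)\bigr)-0.0753-0.113\,t-0.109\,(1-t)c_3(t).
\]
\end{lemma}

\begin{proof}
We have $\E[\OPT]=\sum_iqp^{i-1}v_i$. So $b(3/4)\E[\OPT]-\E[B_0]=pq\sum_id_iv_i$, where
\[
 d_i=\frac1q\Bigl(p^{i-1}L-\sum_{r\geq i}\frac{q^r}r\Bigr).
\]
From $\sum_{r\geq1}q^r/r=L$ we obtain $d_1=0$, $d_2=1-L$, and
\[
 d_3<0.0753,\qquad d_4<0.02851,\qquad d_5<0.00846,\qquad d_6<0.0012,\qquad d_7<0 .
\]
For $r\geq3$ we have $qr/(r+1)\geq p$, so $d_{i+1}\leq pd_i$ for $i\geq3$, and $d_i<0$ for all $i\geq7$. Moreover $m_2=0$ and $h_2=a^2$, so $T_2=-\frac q2v_3\sum_{i=1}^2(1-\rho_{i3})\phi(\rho_{i3})$. Lemma~\ref{lem:structure} now gives
\begin{equation}\label{eq:delta}
 \Delta\geq K(v_1,v_2)+v_3\frac{f(\rho_{13})+f(\rho_{23})}2-0.0753\,v_3-0.0382\,v_4+\sum_{r\geq3}T_r .
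\end{equation}
This settles the case $v_3=0$. For the other case, rearrange $T_r$ as
\begin{equation}\label{eq:T}
 T_r=\frac{q^{r-1}}{r(r-1)}\sum_{i<j\leq r}\bigl(m_r(\rho_j)-m_r(\rho_i)\bigr)(v_i-v_j)-\frac{q^{r-1}}r\sum_{j\leq r}c_r(\rho_j)w_j .
\end{equation}
By Lemma~\ref{lem:m}, every term of the first sum is non-negative. For the second sum, let $\|g\|=\sup_{0<\rho\leq1}(1-\rho)g(\rho)/\rho$, so that $g(\rho_j)w_j\leq\|g\|v_{r+1}$. For each $g$ in the following table, $(1-\rho)g(\rho)/\rho$ is log-concave on $(0,1)$, and the bound is obtained at its unique critical point.
\begin{center}
\begin{tabular}{lccccc}
\toprule
$g$ & $a^2$ & $a^3$ & $a^4$ & $\phi^2$ & $\phi^3$\\
\midrule
critical point $\approx$ & 0.414 & 0.562 & 0.646 & 0.355 & 0.474\\
$\|g\|\leq$ & 0.2072 & 0.092 & 0.048 & 0.181 & 0.065\\
\bottomrule
\end{tabular}
\end{center}
For $r\geq4$ it follows that $\|c_r\|\leq0.048\cdot2^{-(r-4)/2}+0.065\,r(r-2)2^{4-2r}$. After multiplication by $q^{r-1}$, consecutive terms of the second kind have ratio at most $\frac q4\cdot\frac{15}8=\frac{15}{56}$. Therefore
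\[
 \sum_{r\geq4}T_r\geq-q^3\Bigl(\frac{0.048}{1-q/\sqrt2}+\frac{0.0325}{1-15/56}\Bigr)v_4\geq-0.0234\,v_4 .
\]
For $r=3$ we keep the pairs $(1,3)$ and $(2,3)$ in~\eqref{eq:T}. As $v_i-v_3\leq w_i$ and $m_3+2c_3=h_3+c_3$,
\[
 T_3\geq\frac{q^2}3\Bigl(m_3(t)\frac{v_1+v_2-2v_3}2-\|h_3+c_3\|\,v_4-(1-t)c_3(t)\,v_3\Bigr).
\]
Here $c_3=a^3+\frac38\phi^2$ and $h_3\leq\frac32a^2$, so $\|c_3\|\leq0.16$ and $\|h_3+c_3\|\leq0.471$. Since $q^2/3<0.109$ and $0.471q^2/3<0.0513$, substitution into~\eqref{eq:delta} proves the lemma.
\end{proof}

\subsection{An Inequality for Two Independent Draws}\label{sec:hardy}

The function $K(x,y)$ is negative when $x/y$ is large. Its expectation over two i.i.d.\ draws is nevertheless non-negative, essentially because
\begin{equation}\label{eq:gamma}
 \frac{\Gamma(3/4)^2}{\sqrt\pi}=0.847213\ldots<0.847297\ldots=L .
\end{equation}
The narrow margin in~\eqref{eq:gamma} is the reason why our argument ends at $\beta=3/4$.

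\begin{lemma}\label{lem:hardy}
Let $X$ and $Y$ be i.i.d., non-negative, and integrable. Then $\E[K(X,Y)]\geq0$. If in addition $X\geq1$ and $0\leq\delta\leq0.022$, then
\[
 \E\bigl[K(X,Y)+f(1/X)+\delta(X-1)\bigr]\geq0.096+4.5\,\delta .
\]
\end{lemma}

\begin{proof}
We have $\E[\min\{X,Y\}]=\int_0^\infty\Pr[X>s]^2\dd s$. From $\int_0^\infty(1-e^{-x^2/s^2})\dd s=\sqrt\pi x$ we also get
\[
 \E\Bigl[X+Y-\sqrt{X^2+Y^2}\Bigr]=\frac1{\sqrt\pi}\int_0^\infty\bigl(\E[1-e^{-X^2/s^2}]\bigr)^2\dd s .
\]
At $z=\frac12+i\omega$, the Mellin transforms $\int_0^\infty s^{z-1}g(s)\dd s$ of the two functions being squared are $\E[X^z]/z$ and $\Gamma(1-z/2)\E[X^z]/z$. By Plancherel's theorem,
\[
 \E[K(X,Y)]=\frac1{2\pi}\int_{\mathbb R}\Bigl(L-\frac{|\Gamma(\frac34+\frac{i\omega}2)|^2}{\sqrt\pi}\Bigr)\frac{|\E[X^{1/2+i\omega}]|^2}{\frac14+\omega^2}\dd\omega .
\]
Let $\sigma=1.26$. Since $\sum_{j\geq0}(2j+\frac32)^{-2}=0.635\ldots>\sigma^{-2}$, the product formula for $\Gamma$ gives
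\[
 \frac{\Gamma(\frac34)^2}{|\Gamma(\frac34+\frac{i\omega}2)|^2}=\prod_{j\geq0}\Bigl(1+\frac{\omega^2}{(2j+\frac32)^2}\Bigr)\geq1+\frac{\omega^2}{\sigma^2}.
\]
Together with~\eqref{eq:gamma} this shows that
\[
 \E[K(X,Y)]\geq\frac L{2\pi}\int_{\mathbb R}|\Phi(i\omega)|^2\dd\omega,\qquad\text{where}\quad
 \Phi(z)=\frac{z\,\E[X^{1/2-z}]}{(z+\frac12)(z+\sigma)},
\]
and proves the first claim.

Now let $X\geq1$. Then $\Phi$ is analytic on $\operatorname{Re}z\geq0$ and bounded there by $\E[\sqrt X]/|z+\sigma|$. By the Paley--Wiener theorem~\cite[Theorem~19.2]{Rudin}, an analytic function on the right half-plane with uniformly bounded $L^2$-norms on vertical lines is the Laplace transform of a function in $L^2(0,\infty)$. Thus $\Phi(z)=\int_0^\infty e^{-z\xi}h(\xi)\dd\xi$ for a real function $h$ with $\int h^2=\frac1{2\pi}\int|\Phi(i\omega)|^2\dd\omega$. Let $H(\rho)=\rho^{-1/2}h(-\ln\rho)$. Evaluating $\Phi$ at $s+\frac12$, we see that for all $s>-\frac12$,
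\begin{equation}\label{eq:moments}
 \E[K(X,Y)]\geq L\int_0^1H^2,\qquad \E[X^{-s}]=\frac{(s+1)(s+1.76)}{s+\frac12}\int_0^1H(\rho)\rho^s\dd\rho .
\end{equation}
For $s=-\frac14,0,1,2,3$ the fraction equals $4.53$, $3.52$, $3.68$, $4.512$, and $5.44$. In particular, $\int_0^1H=1/3.52$.

We next bound $f$ from below by a polynomial:
\[
 f(\rho)-q\Bigl(-\frac9{16}\rho+\frac{29}{20}\rho^2-\frac{13}{20}\rho^3\Bigr)=\frac q{20}\,\phi(\rho)\bigl(\rho-\tfrac12\bigr)^2(13\rho^2-16\rho+5)\geq0 .
\]
For $\theta\geq0$, \eqref{eq:moments} therefore implies $\E[f(1/X)+\theta X^{1/4}]\geq\int_0^1H\psi$, where
\[
 \psi(\rho)=q\,(-2.07\rho+6.5424\rho^2-3.536\rho^3)+4.53\,\theta\rho^{-1/4}.
\]
Integrating term by term,
\[
 \bar\psi:=\int_0^1\psi=0.1496+6.04\,\theta,\qquad V:=\int_0^1(\psi-\bar\psi)^2\leq0.0496-0.4959\,\theta+4.5602\,\theta^2 .
\]
We split $H$ into its mean and a part with mean zero, and complete the square in the latter:
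\[
 \E\bigl[K(X,Y)+f(1/X)+\theta X^{1/4}\bigr]\geq\frac L{3.52^2}+\frac{\bar\psi}{3.52}-\frac V{4L}\geq0.096+1.862\,\theta-1.346\,\theta^2 .
\]
Finally, the tangent to $y^4$ at $y=4/3$ shows that $X\geq\frac{256}{27}(X^{1/4}-1)$. With $\theta=\frac{256}{27}\delta$, the expectation in the statement is thus at least
\[
 0.096+0.862\,\theta-1.346\,\theta^2-\delta\geq0.096+(7.173-121.01\,\delta)\,\delta\geq0.096+4.5\,\delta .\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:lower}}\label{sec:proof}

\begin{proposition}\label{prop:cont}
For every $F$ and $N\geq3$, the rule of Section~\ref{sec:rule} satisfies $\E[\ALG]\geq b(3/4)\,\E[\OPT]$, in expectation over the draws and the arrival times.
\end{proposition}

\begin{proof}
Condition on $v_3,\dots,v_N$ and their tie-breaking labels. Then $v_1$ and $v_2$ are distributed as the larger and the smaller of two i.i.d.\ random variables that are at least $v_3$. It suffices to show that $\Delta$ has non-negative conditional expectation.

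The bounds in Lemma~\ref{lem:four} are symmetric in $v_1$ and $v_2$, so Lemma~\ref{lem:hardy} applies to them. Its first claim settles the case $v_3=0$. If $v_3>0$, Lemma~\ref{lem:m} gives $\delta\leq0.022$ and $4.5\,\delta\geq0.39\,\phi(t)^2$. By the second claim it is then enough to show that for $t\in[0,1]$,
\[
 0.02+0.39\,\phi(t)^2\geq0.113\,t+0.109\,(1-t)c_3(t).
\]
For $t\leq1/2$ we have $\phi(t)\geq0.8t$, so the left-hand side is at least $0.02+0.2496t^2\geq0.14t$. The right-hand side is at most $0.131t$, because $\|c_3\|\leq0.16$.

On $[1/2,1]$ the left-hand side is concave, because $(\phi^2)''$ has the sign of $3t^4-8t^2+1$. Since $c_3\leq c_3(1)<0.45$, the right-hand side is at most the linear function $0.113t+0.05(1-t)$. It remains to compare the endpoints, where $0.0824>0.0815$ and $0.1175>0.113$.
\end{proof}

The last ingredient allows us to decrease the number of samples.

\begin{lemma}\label{lem:fewer}
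If $\beta\leq1$ is tight, then so is every $\beta'\in[1/(e-1),\beta)$.
\end{lemma}

\begin{proof}
Consider $n'$ values and $k'=\lfloor\beta'n'\rfloor$ samples. Let $n=\lfloor(k'+n')/(1+\beta)\rfloor$ and $k=k'+n'-n\geq\beta n$. For large $n'$ we have $k'<k\leq n'$. Among observations $k'+1,\dots,k$, stop at the first one that beats all earlier ones. If there is none, shuffle the first $k$ observations and use them as samples for a $(k,n)$-rule with guarantee $b(\beta)-o(1)$.

The first phase stops at observation $i$ with probability $k'/(i(i-1))$, and does not stop with probability $k'/k$. These events depend only on the relative order of the first $i$ or $k$ observations, which is independent of their sorted list. The expected reward is therefore at least
\[
 \sum_{i=k'+1}^k\frac{k'M_i}{i(i-1)}+\frac{k'}k\bigl(b(\beta)-o(1)\bigr)M_n
 \geq\frac{k'}{n'}\Bigl(\ln\frac k{k'}+\ln\frac{k+n}k-o(1)\Bigr)M_{n'},
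\]
where we used that $M_i/i\geq M_{n'}/n'$ for $i\leq n'$. The right-hand side is $(b(\beta')-o(1))M_{n'}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
By Lemma~\ref{lem:fewer} and the upper bound of~\cite{CDFS}, it suffices to prove the lower bound for $k=\lfloor3n/4\rfloor$. Fix $\eps\in(0,1)$ and draw $N=\lfloor(1-\eps)7n/4\rfloor$ uniform arrival times, of which $k'$ are at most $p$ and $n'$ are larger. With probability $1-o(1)$, both $k'\leq k$ and $n'\leq n$. In that case, assign the times in increasing order to the first $k'$ samples and the first $n'$ values, and run the rule of Section~\ref{sec:rule}. Otherwise do not stop.

The event of failure is independent of the draws, so it costs at most $o(1)M_N\leq o(1)\cdot2M_n$. By Proposition~\ref{prop:cont}, the expected reward is at least $b(3/4)\E[M_{n'}]-o(1)M_n$. Moreover,
\[
 \E[M_{n'}]\geq\frac{\E[\min\{n',n\}]}n\,M_n=(1-\eps-o(1))M_n .
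\]
The error terms do not depend on $F$, and we let $\eps\to0$.
\end{proof}

\section{An Impossibility Beyond $0.781n$ Samples}

We now show that the range in Theorem~\ref{thm:lower} can be extended by at most $0.031$.

\begin{theorem}\label{thm:upper}
Let $\beta>1/(e^{\sqrt e/2}-1)=0.7809\ldots$. Then $\limsup_{n}\alpha(\lfloor\beta n\rfloor,n)<b(\beta)$.
\end{theorem}

Theorems~\ref{thm:lower} and~\ref{thm:upper}, together with Lemma~\ref{lem:fewer}, yield the threshold $\beta^*$ announced in the introduction.

In this section let $\beta>1/(e-1)$, $k=\lfloor\beta n\rfloor$, and $N=k+n$. Let $p=\beta/(1+\beta)$, $q=1-p$, and $L=\ln(1/p)<1$, so that $b=b(\beta)=pL/q$. We \emph{assume} that, along some infinite sequence of $n$, there are $(k,n)$-rules with guarantee $b-o(1)$, and denote their stopping times by $\tau\in\{k+1,\dots,N,\infty\}$. Our goal is to deduce that $L\geq\sqrt e/2$. Sums over $i$ range from $k+1$ to $N$.

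\subsection{One Large Observation}

Fix a finite set $\G\subset[1,\infty)$. The next lemma provides a background distribution on which the rule almost always accepts the first large value.

\begin{lemma}\label{lem:rigid}
For each $n$ there are $v>0$ and a distribution $F_0$ on $[0,v/n]$ with the following property. Let $Q_i=\Pr[\tau\geq i]$ when the first $i-1$ observations are drawn from $F_0$. Let $R_i=\Pr[\tau>i]$ when, in addition, observation $i$ is $vg$ for a uniform $g\in\G$. Then $\sum_iR_i=o(n)$, and $Q_i\leq k/(i-1)+o(1)$ uniformly in $i$.
\end{lemma}

\begin{proof}
Fix $n$ and a small $\eps>0$. Constants in $O(\cdot)$ may depend on $n$ and $\G$, but not on $\eps$. Call the powers of $\max\G/\eps$ \emph{levels}, and consider inputs $y_1g_1,\dots,y_ig_i$ with distinct levels $y_j$ and with $g_j\in\G$. Color each set of $i$ levels by the list of the probabilities of $\tau=i$ on such inputs, one for each ordering of the set and each $(g_1,\dots,g_i)$, rounded down to multiples of $\eps$. Ramsey's theorem~\cite{Ramsey} states that every finite coloring of the $i$-subsets of an infinite set has an infinite monochromatic subset. Applying it for each $i$ in turn, we obtain an infinite set of levels on which these probabilities depend, up to $\eps$, only on $(g_1,\dots,g_i)$ and the relative order of the $y_j$.

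Let $F_0$ be the law of $yg$, where $y$ is uniform on the $\lceil1/\eps\rceil$ smallest of these levels and $g$ is independent and uniform on $\G$. Let $v$ be the next level in the set, so that $F_0$ is supported on $[0,\eps v]$. Under $F_0$ all levels are distinct with probability $1-O(\eps)$. Given this, $y_i$ is the largest level so far with probability $1/i$, independently of the order of the earlier ones. Hence
\[
 Q_i-Q_{i+1}\geq\frac{Q_i-R_i}i-O(\eps),\qquad\text{that is,}\qquad iQ_{i+1}\leq(i-1)Q_i+R_i+O(\eps).
\]
With $R=\sum_iR_i$ and $Q_{k+1}=1$, it follows that
\begin{equation}\label{eq:Q}
 (i-1)Q_i\leq k+R+O(\eps).
\end{equation}

Now let each observation be $vg$ with probability $\sqrt\eps$, where $\Pr[g=x]$ is proportional to $1/x$ on $\G$, and a draw from $F_0$ otherwise. Up to errors of $O(\eps)v$, the rule earns $\sqrt\eps\,v\,\E[g]\sum_i(Q_i-R_i)$ and the prophet earns $\sqrt\eps\,v\,\E[g]\,n$. Thus $\sum_i(Q_i-R_i)\geq bn-o(n)-O(\sqrt\eps)$.

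Choose $\eps\leq1/n$ so small that the $O(\cdot)$ terms here and in~\eqref{eq:Q} are at most $1$. With $L_n=\sum_i1/(i-1)\to L$ we get $(k+R+1)L_n-R\geq bn-o(n)$. Since $kL_n=bn+o(n)$ and $L<1$, this forces $R=o(n)$. The bound on $Q_i$ then follows from~\eqref{eq:Q}.
\end{proof}

\subsection{Two Large Observations}

\begin{proposition}\label{prop:two}
There is a function $A:\G^2\to[0,1]$ such that for all i.i.d.\ $X,Y$ with values in $\G$,
\begin{align}
 2\,\E[A(X,Y)^2]&\leq1,\label{eq:time}\\
 2\,\E[YA(X,Y)]&\geq\E[\max\{X,Y\}]+(1-L)\,\E[\min\{X,Y\}].\label{eq:value}
\end{align}
\end{proposition}

\begin{proof}
Take $v$ and $F_0$ from Lemma~\ref{lem:rigid}. Consider the input in which a uniformly chosen sample equals $vx$, a uniformly chosen value equals $vy$, and all other observations are drawn from $F_0$. Along a subsequence, the probability that the rule accepts $vy$ converges for all $x,y\in\G$. Let $A(x,y)$ be its limit.

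Fix the law of $X$. Let $I_j$ be the input in which $j$ uniformly chosen observations, called \emph{large}, are independent copies of $vX$, and the others are drawn from $F_0$. With $\ALG$ the reward of the rule and $\OPT$ the largest value on $I_j$, define
\[
 D_j=\frac{\E[\ALG]-b\,\E[\OPT]}v,\qquad D'_j=\frac1N\sum_i\Pr[\tau\geq i]-pL .
\]
These numbers are bounded uniformly in $j$ and $n$. We claim that $D_2\geq-o(1)$ and $D_2'\geq-o(1)$.

First, a rule with guarantee $\alpha$ satisfies $\sum_i\Pr[\tau\geq i]\geq\alpha n$ on every bounded distribution. This follows by adding an atom of mass $\eta$ at $\eta^{-2}$ and letting $\eta\to0$. Now make each observation large independently with probability $\lambda/N$, and let $P_j\to e^{-\lambda}\lambda^j/j!$ be the probability that $j$ are large. This input is i.i.d., so
\[
 \sum_jP_jD_j\geq-o(1)\qquad\text{and}\qquad\sum_jP_jD_j'\geq-o(1).
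\]
Write $t=i/N$. By Lemma~\ref{lem:rigid}, the probability that the first large observation is a value that is reached and rejected is $o(1)$ on $I_1$ and on $I_2$. So up to $o(1)$, $\Pr[\tau\geq i]$ is at most $p/t$ on $I_0$, and at most $p+(1-t)p/t=p/t$ on $I_1$. As $\int_p^1(p/t)\dd t=pL$, we have $D_0',D_1'\leq o(1)$. Likewise $D_0\leq1/n$ and $D_1\leq(pL-bq)\E[X]+o(1)=o(1)$. The terms with $j\geq3$ contribute $O(\lambda^3)$, and $D_2$ and $D_2'$ do not depend on $\lambda$. Letting $n\to\infty$ and then $\lambda\to0$ proves the claim.

It remains to bound $D_2'$ and $D_2$ from above. With probability $2pq+o(1)$, one large observation is a sample $vx$ and the other a value $vy$. The time $1-t$ that remains after the latter is asymptotically uniform on $[0,q]$. Accepting it with probability $A(x,y)$ thus forgoes an expected time of at least $qA(x,y)^2/2$. Adding the cases of two large samples and of two large values, we obtain
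\begin{align*}
 D_2'&\leq2pq\cdot q\Bigl(1-\frac{\E[A(X,Y)^2]}2\Bigr)+p^2q+\int_p^1(1-t)^2\frac pt\dd t-pL+o(1)\\
 &=pq^2\Bigl(\frac12-\E[A(X,Y)^2]\Bigr)+o(1).
\end{align*}
This gives~\eqref{eq:time}. The case of two large values contributes at most $\E[X]\int_p^12(1-t)\frac pt\dd t+o(1)$ to $\E[\ALG]/v$. Hence
\[
 D_2\leq2pq\,\E[YA(X,Y)]+2p(L-q)\E[X]-pL\bigl(\E[\max\{X,Y\}]+p\,\E[\min\{X,Y\}]\bigr)+o(1).
\]
Substituting $2\E[X]=\E[\max\{X,Y\}]+\E[\min\{X,Y\}]$ and dividing by $pq$ gives~\eqref{eq:value}.
\end{proof}

\begin{corollary}
For every $\beta>1/(e-1)$, the guarantees of comparison-based $(\lfloor\beta n\rfloor,n)$-rules have limit superior strictly below $b(\beta)$.
\end{corollary}

\begin{proof}
Otherwise Proposition~\ref{prop:two} holds with $A(x,y)=A_+$ for $y>x$ and $A(x,y)=A_-$ for $y<x$, where $A_+$ and $A_-$ can be chosen independently of $\G$. Let $X$ be $\eta^{-2}$ with probability $\eta$ and $1$ otherwise. As $\eta\to0$, \eqref{eq:value} gives $A_+=1$. Now let $X$ be uniform on a growing number of points of $[1,2]$. Then~\eqref{eq:time} gives $A_-=0$, after which~\eqref{eq:value} gives $L\geq1$, a contradiction.
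\end{proof}

\subsection{Proof of Theorem~\ref{thm:upper}}

Apply Proposition~\ref{prop:two} to $\G=\{e^{j\eta}:j\in[J]\}$, where $\eta>0$. For $(x,y)\in\G^2$ write $z=\ln(y/x)$, and let $\chi(z)$ be $0$, $\frac12$, or $1$ according as $z$ is negative, zero, or positive. We use~\eqref{eq:time} with the uniform distribution, and~\eqref{eq:value} with $\Pr[X=x]$ proportional to $x^{-1/2}$. By the symmetry between $(x,y)$ and $(y,x)$, the two inequalities become
\[
 \sum_{x,y}\bigl(A(x,y)^2-\chi(z)\bigr)\leq0,\qquad
 \sum_{x,y}e^{z/2}\bigl(A(x,y)-\chi(z)\bigr)\geq\frac{1-L}2\sum_{x,y}e^{-|z|/2}.
\]
Let $\mu=\sqrt e$, and subtract $\mu/2$ times the first inequality from the second. This gives
\begin{equation}\label{eq:grid}
 \frac{1-L}2\sum_{x,y}e^{-|z|/2}\leq\sum_{x,y}\gamma(z),\qquad
 \gamma(z)=\max_{s\in[0,1]}\Bigl(e^{z/2}\bigl(s-\chi(z)\bigr)-\frac\mu2\bigl(s^2-\chi(z)\bigr)\Bigr).
\end{equation}
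The maximum is attained at $s=\min\{1,e^{z/2}/\mu\}$. So $\gamma(z)$ equals $e^z/(2\mu)$ for $z<0$, equals $(\mu-e^{z/2})^2/(2\mu)$ for $0<z\leq1$, and vanishes for $z>1$. Its integral over $\mathbb R$ is $2-\mu$, and that of $e^{-|z|/2}$ is $4$.

Multiply~\eqref{eq:grid} by $\eta/J$, let $J\to\infty$, and then let $\eta\to0$. We obtain $2(1-L)\leq2-\sqrt e$, or $\ln(1+1/\beta)\geq\sqrt e/2$. Rules with guarantee $b(\beta)-o(1)$ can thus exist for infinitely many $n$ only if $\beta\leq1/(e^{\sqrt e/2}-1)$.\qed

\end{document}
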